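\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\ps}{\underline p_s}
\newcommand{\pcl}{\underline p_c}
\newcommand{\pcu}{\overline p_c}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title[Transonic entropy solutions with discontinuous data]{The uniqueness and singularity structure of transonic entropy solutions of the steady Euler system with discontinuous data}
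\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional steady full Euler system in a slender de Laval nozzle. The total enthalpy and total pressure of the incoming gas are bounded measurable functions of the stream function, and their oscillation need not be small. We prove that there is exactly one bounded entropy solution without backflow which enters subsonically and leaves supersonically. Uniqueness is global: competing solutions may have any mass flux and shocks of any strength, and need not be of bounded variation or close to a reference flow. The solution turns out to have no shocks. Its singular support is exactly the union of the streamlines issuing from the singular support of the data. Thus vortex sheets and entropy waves of finite strength cross the sonic curve without emitting any other singularity. The mass flux obeys the choking law of compound nozzle flow.
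\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the existence, uniqueness and singularity structure of transonic solutions of the steady Euler system
\begin{equation}\label{euler}
\dv(\rho\bu)=0,\qquad \dv(\rho\bu\otimes\bu)+\nabla p=0,\qquad \dv(\rho B\bu)=0
\end{equation}
with discontinuous data. Here $\bu=(u,v)$, $B=\frac12|\bu|^2+\frac{\gamma p}{(\gamma-1)\rho}$, $\gamma>1$, and the entropy is $S=\log(p\rho^{-\gamma})$. The gas fills the nozzle
\[
N_\ve=\{(x,y)\colon x<L,\ \ve f_0(x)<y<\ve f_1(x)\},\qquad L>0.
\]
The walls $f_0,f_1\in C^\infty((-\infty,L])$ and the width $a=f_1-f_0>0$ satisfy
\begin{equation}\label{a1}
\begin{cases}
x\,a'(x)>0\ \text{ for } x\ne0,\qquad a''(0)>0,\\
-a'(x)\ge ce^x,\quad |f_j^{(k)}(x)|\le C_ke^x\ \text{ for } x\le-1,\ k\ge1,\ j=0,1.
\end{cases}\tag{$\mathrm A_1$}
\end{equation}
So the throat is at $x=0$, and far upstream the nozzle approaches a straight channel. We put $a_-=a(-\infty)$. Any other exponential rate reduces to this one by scaling.

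An \emph{entropy solution} is a quadruple $(\rho,u,v,p)\in L^\infty(N_\ve)$, with $\rho$, $u$, $p$ having positive essential infima, that satisfies \eqref{euler} and $\dv(\rho S\bu)\ge0$ in distributions, together with the slip condition in its usual weak form. That is, the mass equation may be tested with Lipschitz functions of compact support in $\overline{N_\ve}\cap\{x<L\}$, and the momentum equation with such vector fields that are tangent to the walls. An entropy solution has a mass flux $\ve m>0$ and a normalized stream function $\psi$, given by
\[
\ve m\,d\psi=\rho u\,dy-\rho v\,dx,\qquad \psi=j\ \text{ on } y=\ve f_j(x).
\]
We use $(x,\psi)\in\Sigma=(-\infty,L)\times(0,1)$ as coordinates.

The data are the total enthalpy $B_0(\psi)$ and the total pressure $p_s(\psi)$. They are bounded measurable functions on $(0,1)$ with positive infima. Without shocks, the specific volume $\tau$ and the speed $q$ on the streamline $\psi$ depend only on the pressure $p\in(0,p_s)$:
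\[
\tau=\frac{(\gamma-1)B_0}{\gamma p}\Bigl(\frac p{p_s}\Bigr)^{\frac{\gamma-1}\gamma},\qquad
q^2=2B_0\Bigl(1-\Bigl(\frac p{p_s}\Bigr)^{\frac{\gamma-1}\gamma}\Bigr).
\]
This state is subsonic exactly when $p>p_c(\psi)=\bigl(\frac2{\gamma+1}\bigr)^{\gamma/(\gamma-1)}p_s(\psi)$. Underlines and overlines on $p_s$, $p_c$ denote essential infima and suprema. We impose two conditions at the ends of the nozzle.
\begin{itemize}
\item[(I)] \emph{Subsonic inflow.} There is a constant $p_-\in[\pcu,\ps)$ such that $(\rho,u,v,p)$ tends to $\bigl(1/\tau(p_-,\psi),q(p_-,\psi),0,p_-\bigr)$ in $L^1((x-1,x)\times(0,1))$ as $x\to-\infty$.
\item[(O)] \emph{Supersonic outflow.} One has $\rho u^2\ge\gamma p$ a.e.\ in some neighborhood of the exit $x=L$.
\end{itemize}
Neither $p_-$ nor $m$ is prescribed.

To state the assumption on the data, set
\[
\sigma=\frac\tau q,\qquad \cA(p)=\int_0^1\sigma(p,\psi)\,d\psi,\qquad 0<p<\ps .
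\]
If $\pcu<\ps$, the function $\cA$ is strictly convex and has its minimum at a point $p_*\in[\pcl,\pcu]$ (Lemma~\ref{lem-state}). With $m_0=a(0)/\cA(p_*)$, we assume
\begin{equation}\label{a2}
\pcu<\ps,\qquad m_0\cA(\pcu)<a_-<m_0\cA(\ps-0),\qquad m_0\cA(\pcl)<a(L).\tag{$\mathrm A_2$}
\end{equation}
The equation $m_0\cA(p_0(x))=a(x)$ then has a unique decreasing solution $p_0$, the \emph{hydraulic pressure}. Our main results are the following.

\begin{theorem}\label{thm1}
Assume \eqref{a1} and \eqref{a2}. There are $\ve_0,C>0$ such that, for $0<\ve\le\ve_0$:

\textup{(i)} There is exactly one entropy solution in $N_\ve$ satisfying \textup{(I)} and \textup{(O)}.

\textup{(ii)} This solution satisfies $|m-m_0|+|p-p_0(x)|\le C\ve^2$ and $|v|\le C\ve$.

\textup{(iii)} Every entropy solution satisfying \textup{(I)}, whatever its behavior at the exit, has $m\le m_0+C\ve^{2/3}$.
\end{theorem}

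\begin{theorem}\label{thm2}
For $\ve_0$ small enough, the solution of \textup{Theorem~\ref{thm1}\,(i)} has these properties.

\textup{(i)} It has no shocks: $p$ and $v/u$ are Lipschitz, and $S$ is constant on streamlines. Every streamline is a $C^\infty$ curve, and all derivatives $\p_x^k(\rho,u,v,p)$ at fixed $\psi$ are locally bounded.

\textup{(ii)} Its singular support is exactly $\{(x,y)\colon\psi(x,y)\in\operatorname{sing\,supp}(B_0,p_s)\}$. If the data are piecewise smooth, the solution is smooth up to either side of each singular streamline.

\textup{(iii)} The speed increases strictly along every streamline. The streamline $\psi$ is sonic at exactly one point, $x=p_0^{-1}(p_c(\psi))+O(\ve^2)$.
\end{theorem}

\begin{remark}
Assumption \eqref{a2} says that the hydraulic flow enters subsonically, does not stagnate, and leaves supersonically, on every streamline. It is not a smallness condition. Every bounded parallel shear flow that is uniformly subsonic and bounded away from stagnation and vacuum is the hydraulic inflow for suitable area ratios. Its vorticity need not even be a measure. If $p_s$ is constant, then \eqref{a2} always holds. Variations of $B_0$ alone can be removed by the substitution principle of \cite{mp}, so the essential datum is $p_s$.
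\end{remark}

\begin{remark}
The number $\ve_0$ depends only on $\gamma$, the walls and the data. It does not depend on upper or lower bounds for the competing solutions. Condition (O) is what excludes the entirely subsonic flows of smaller flux, and the flows that a normal shock makes subsonic again.
\end{remark}

\begin{remark}
For nonconstant $p_s$, the sonic points are spread over a part of the nozzle whose length does not tend to zero with $\ve$. There, subsonic and supersonic streams run side by side, possibly in infinitely many layers. A jump of $p_s$ produces a contact discontinuity that separates first two subsonic states, then a subsonic and a supersonic state, and finally two supersonic states. The formula for $m_0$ is the compound choking law, derived formally in \cite{bhh}.
\end{remark}

\begin{remark}
Ruan, Witt and Yin \cite{rwy} studied $\p_t(\p_t^2-t^k\Delta)u=f(t,x,u)$ with discontinuous data as a semilinear model for the steady Euler system at the sonic line. Their solutions are smooth away from one flat characteristic surface and two surfaces forming a cusp. Theorem~\ref{thm2} answers the corresponding question for the Euler system itself, with the data given upstream instead of on the degeneracy surface. Only the analogue of the flat surface, the streamline, is singular. No Mach wave starts where it meets the sonic curve.
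\end{remark}

\begin{remark}
We do not treat nozzles that are not slender, inflows that already contain supersonic layers, or solutions with backflow.
\end{remark}

The problem of transonic flow through a given de Laval nozzle is discussed in the books of Courant and Friedrichs \cite{cf} and Bers \cite{bers}. Kuz'min \cite{kuz00,kuz02} solved perturbation problems around a given smooth accelerating flow; see also \cite{yh}. Wang and Xin \cite{wx} constructed irrotational transonic flows in nozzles that are sufficiently flat at the throat. Weng and Xin obtained smooth transonic flows with small vorticity for a quasi two-dimensional model \cite{wex1} and in the presence of an external force \cite{wex2}. In \cite{wex1} they asked whether rotational flows with positive acceleration exist in actual de Laval nozzles. Hu and Li \cite{hl} solved the full Euler system locally on the supersonic side of a prescribed sonic curve. Large vorticity and contact discontinuities were treated for subsonic flows, and their subsonic-sonic limits, in \cite{chwx}; see also \cite{cdy}. The stability of a contact discontinuity between a uniformly subsonic and a uniformly supersonic stream was proved in \cite{hkwx}. A global uniqueness theorem for transonic shocks in a straight duct is in \cite{fly}. We know of no earlier work in which a contact discontinuity passes through the sonic state, or in which a flow passing continuously through the sonic state is shown to be unique among all bounded entropy solutions without backflow.

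Here are the ideas of the proofs. We work in stream coordinates, as in \cite{ccf}. For $U=(p,v/u)$ the shock-free equations take the symmetric form of Godunov \cite{god},
\[
\ve m\,\p_x\nabla_UE(U,\psi)+\begin{pmatrix}0&1\\1&0\end{pmatrix}\p_\psi U=0 .
\]
The data enter only through $E$ and are never differentiated. The Hessian of $E$ changes signature at the sonic state, but it increases along an accelerating flow, on every streamline and at every Mach number. Hence the linearized system is symmetric positive in the sense of Friedrichs \cite{fr58}, whatever the shape of the sonic set. That acceleration yields an energy estimate is the idea of Kuz'min. As in \cite{rwy}, boundedness is obtained from derivatives tangent to the discontinuities.

For uniqueness we adapt the relative entropy method of Dafermos and DiPerna \cite{daf,dip}, with the flux of $x$-momentum in the role of the entropy. This flux is not convex, and no Gronwall argument is available in the subsonic region. However, the relative flux is monotone in $x$ when the reference flow accelerates, much as for rarefaction waves in \cite{cfl}. It is nonnegative at a subsonic inlet and nonpositive at a supersonic exit, so it vanishes. Since $m$ is unknown, we need a reference flow for every $m$ near $m_0$, and an a priori argument that places $m$ there.

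Section~\ref{sec2} contains the reformulation and an approximate solution. The linear estimates are proved in Section~\ref{sec3}, and the reference flows are constructed in Section~\ref{sec4}. Theorems~\ref{thm1} and \ref{thm2} are proved in Sections~\ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{sec2}

Positive constants $c$, $C$ depend only on $\gamma$, the walls and the data. Pointwise statements involving $\psi$ hold for a.e.\ $\psi$.

\begin{lemma}\label{lem-state}
Let $M^2=q^2/(\gamma p\tau)$. For $0<p<p_s(\psi)$ one has $\tau\ge c$, $\sigma\ge c$, and
\[
q_p=-\sigma,\qquad \sigma_p=\frac{\tau^2}{q^3}(1-M^2),\qquad
\sigma_{pp}=\frac{\tau^3}{q^5}\bigl((\gamma+1)M^4-3M^2+3\bigr)\ge c .
\]
\end{lemma}

\begin{proof}
The formulas follow from $qq_p=-\tau$ and $\tau_p=-\tau/(\gamma p)$. For the bounds use $\tau\ge\tau(p_s,\psi)$, $q^2\le2B_0$, and $9<12(\gamma+1)$.
\end{proof}

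Thus $\cA$ is smooth and strictly convex, and $\cA(p)\to\infty$ as $p\to0$. Moreover $\cA'<0$ below $\pcl$ and $\cA'>0$ above $\pcu$. We set $\cQ(p)=\int_0^1q(p,\psi)\,d\psi$, so that $\cQ'=-\cA$.

For any state let
\[
w=\frac vu,\qquad \xi=\frac1{\rho u},\qquad U=(p,w),\qquad E(U,\psi)=q(p,\psi)\sqrt{1+w^2}.
\]
From now on $\nabla$ is the gradient in $U$, and the argument $\psi$ is often omitted. The entropy of the incoming gas is $S_0(\psi)=\log(p\tau^\gamma)$, which is independent of $p$. A state with $u>0$, $B=B_0$ and $S=S_0$ satisfies
\begin{equation}\label{isen}
\xi=-E_p,\qquad v=E_w,\qquad u=E-wE_w .
\end{equation}
We call a state \emph{admissible} if $\rho,u,p>0$, $B=B_0(\psi)$ and $S\ge S_0(\psi)$. Then $1/\rho\ge\tau(p)$, so $p<p_s$ and $|\bu|\le q(p)$. Since $\xi=\sqrt{1+w^2}/(\rho|\bu|)$, Lemma~\ref{lem-state} gives
\begin{equation}\label{adm}
\ell:=q(p)-|\bu|\ge0,\qquad \xi\ge-E_p(U)+c\ell,\qquad |v-E_w(U)|\le\ell .
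\end{equation}

\begin{lemma}\label{lem-weak}
An entropy solution satisfying \textup{(I)} is admissible a.e., and $m\int_0^1\xi\,d\psi=a(x)$ for a.e.\ $x$. For Lipschitz functions $\phi$, $\phi^1$, $\phi^2$ of compact support in $(-\infty,L)\times[0,1]$, with $\phi^2=\ve f_j'\phi^1$ at $\psi=j$, one has
\begin{gather}
\iint_\Sigma\bigl(\ve m\,\xi\phi_x-w\phi_\psi\bigr)=-\ve\int\bigl(f_1'\phi(x,1)-f_0'\phi(x,0)\bigr)dx,\label{weak1}\\
\iint_\Sigma\Bigl(\ve m\bigl((u+p\xi)\phi^1_x+v\phi^2_x\bigr)+p\bigl(\phi^2_\psi-w\phi^1_\psi\bigr)\Bigr)=0 .\label{weak2}
\end{gather}
\end{lemma}

\begin{proof}
The change of variables is bi-Lipschitz, with $y_x=w$ and $y_\psi=\ve m\xi$. This gives the formula for $a$. For a bounded field $(F^1,F^2)$,
\begin{equation}\label{change}
\iint_{N_\ve}(F^1\p_x\phi+F^2\p_y\phi)\,dx\,dy=\iint_\Sigma\bigl(\ve m\,\xi F^1\phi_x+(F^2-wF^1)\phi_\psi\bigr)dx\,d\psi .
\end{equation}
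The field $(1,0)$ yields \eqref{weak1}, and the momentum equations yield \eqref{weak2}. The energy equation and the entropy inequality become $\p_xB=0$ and $\p_xS\ge0$ in $\Sigma$. By (I), $B=B_0$ and $S\ge S_0$.
\end{proof}

Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Shock-free flows will be obtained from
\begin{equation}\label{sym}
m\,\p_x\nabla E(U,\psi)+\ve^{-1}J\p_\psi U=0,\qquad w=\ve f_j'\ \text{ at }\psi=j .
\end{equation}
Integrating the first component over $\psi$ shows that the \emph{width defect}
\begin{equation}\label{defect}
d=-m\int_0^1E_p(U,\psi)\,d\psi-a(x)
\end{equation}
of a solution is independent of $x$.

\begin{lemma}\label{lem-conv}
Let $U$ be a bounded Lipschitz solution of \eqref{sym} in $\Sigma$, with $d=0$ and with $p$ in a compact subset of $(0,\ps)$. Then \eqref{isen} and $y=\ve f_0(x)+\ve m\int_0^\psi\xi\,d\psi'$ define an entropy solution in $N_\ve$ with stream function $\psi$.
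\end{lemma}

\begin{proof}
One has $y_\psi=\ve m\xi$ and, by \eqref{sym}, $y_x=w$. Since $d=0$, the map $(x,\psi)\mapsto(x,y)$ is bi-Lipschitz onto $N_\ve$, and $\ve m\,d\psi=\rho u\,dy-\rho v\,dx$. This gives the mass equation with the slip condition. Both $B$ and $S$ depend only on $\psi$. From $u+p\xi=E-U\cdot\nabla E$ and \eqref{sym} we get
\[
\ve m(u+p\xi)_x=(pw)_\psi,\qquad \ve m\,v_x=-p_\psi .
\]
Integration by parts gives \eqref{weak2}. The lemma follows from \eqref{change}.
\end{proof}

We extend $f_0,f_1$ smoothly to $\R$, constant for $x\ge L+1$ and with $a'\ge0$ for $x\ge L$. For $m$ near $m_0$, let $p_0^m(x)$ be the nonincreasing solution of
\begin{equation}\label{p0m}
m\bigl(\cA(p_0^m)-\cA(p_*)\bigr)=a(x)-a(0).
\end{equation}
Thus $p_0^{m_0}=p_0$.

\begin{lemma}\label{lem-app}
For $m$ near $m_0$, the function $p_0^m$ is smooth in $(x,m)$, and $-\p_xp_0^m\ge ce^x$ for $x\le L$. For small $\ve$ there is a function $U^a=(p_0^m+\ve^2p_2,\ \ve w_1)$, Lipschitz in $\psi$, which satisfies the boundary conditions in \eqref{sym} and has the following property. Put
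\[
R^a=m\,\p_x\nabla E(U^a)+\ve^{-1}J\p_\psi U^a .
\]
Then $\p_xp_0^m$, $w_1$, $p_2$, $\ve^{-2}R^a$ and all their derivatives in $(x,m)$ are $O(e^x)$ and vanish for $x\ge L+1$.
\end{lemma}

\begin{proof}
The functions $\sgn(p_*-p)\sqrt{\cA(p)-\cA(p_*)}$ and $\sgn(x)\sqrt{a(x)-a(0)}$ are smooth. The first has negative derivative, and the second has derivative at least $ce^x$ for $x\le L$. Taking square roots in \eqref{p0m} gives the claims on $p_0^m$. Define
\[
w_1=f_0'+m\int_0^\psi\p_x\sigma(p_0^m,\psi')\,d\psi',\qquad
p_2=-m\int_0^\psi\p_x\bigl(q(p_0^m,\psi')w_1\bigr)d\psi' .
\]
Then $w_1(x,1)=f_1'$ by \eqref{p0m}, and
\[
R^a=m\,\p_x\bigl(E_p(U^a)+\sigma(p_0^m),\ E_w(U^a)-\ve q(p_0^m)w_1\bigr).
\]
The vector in parentheses is $O(\ve^2)$, since $E$ is even in $w$. The bounds now follow from \eqref{a1}.
\end{proof}

\section{Estimates for the linearized problem}\label{sec3}

In this section functions are defined on $\R\times(0,1)$. A prime or $\p$ denotes $\p_x$, and $\|\cdot\|$ is the $L^2$ norm. The spaces $H^k=H^k(\R;L^2(0,1))$ involve \emph{only derivatives in $x$}. The same holds for $H^k(I_x)$, where $I_x=(x-1,x+1)\times(0,1)$.

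Let $\cJ=J\p_\psi$ with domain $H^1(0,1)\times H^1_0(0,1)$. This operator is skew-adjoint in $L^2(0,1)^2$. By the Poincar\'e inequality and the one-dimensional Sobolev inequality in each variable,
\begin{equation}\label{emb}
\|Z_2\|_{L^2(0,1)}\le\|\cJ Z\|_{L^2(0,1)},\qquad
\|Z\|_{L^\infty}\le C\bigl(\|Z\|_{H^1}+\|\cJ Z\|_{H^1}\bigr).
\end{equation}
The second inequality also holds on $I_x$. Weak solutions of equations containing $\cJ$ are defined by testing with smooth compactly supported functions of $x$ with values in the domain of $\cJ$. We use Friedrichs' lemma \cite{fr44} in the following form. If $A,A'\in L^\infty$, $Z\in L^2$, and $\varrho_\nu$ is a mollifier in $x$, then $\varrho_\nu*(AZ')-A(\varrho_\nu*Z)'\to0$ in $L^2$.

The basic matrix is $A_0=m_0\nabla^2E(p_0,0)=m_0\diag(-\sigma_p,q)$. By Lemma~\ref{lem-state},
\[
A_0'=-m_0p_0'\diag(\sigma_{pp},\sigma)\ge0 .
\]
Put $R=\diag(-1,1)$. By \eqref{a2} there are $x_1\le-1$ and $x_2\in(0,L)$ such that
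\begin{equation}\label{zones}
RA_0\ge c\ \text{ for } x\le x_1,\qquad A_0'\ge c\ \text{ on } [x_1-3,L],\qquad A_0\ge c\ \text{ for } x\ge x_2 .
\end{equation}

\begin{lemma}\label{lem-pos}
Let $A$ be symmetric and $A,A',K,K'\in L^\infty$. Suppose that, for some $c_0>0$,
\[
\tfrac12(K+K^T)+(k-\tfrac12)A'\ge c_0,\qquad k=0,1 .
\]
Then for $G\in L^2$ the equation $AZ'+KZ+\ve^{-1}\cJ Z=G$ has exactly one weak solution $Z\in L^2$, and $c_0\|Z\|\le\|G\|$. If $G\in H^1$, then $Z\in H^1$.
\end{lemma}

\begin{proof}
For $Z\in H^1$ with $\cJ Z\in L^2$, the inner product of the left-hand side with $Z$ equals $\langle(K-\frac12A')Z,Z\rangle$. By Friedrichs' lemma, the estimate holds for every weak solution in $L^2$. This gives uniqueness.

Let $P_N$ be the Fourier projection onto the frequencies in $[-N,N]$ in $x$. It commutes with $\p$ and $\cJ$. On its range, $P_N(A\p+K)$ is bounded and coercive, and $\cJ$ is skew-adjoint. Hence
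\begin{equation}\label{gal}
P_N(AZ_N'+KZ_N)+\ve^{-1}\cJ Z_N=P_NG
\end{equation}
has a solution $Z_N=P_NZ_N$, with $c_0\|Z_N\|\le\|G\|$. Testing with $-Z_N''$ gives $c_0\|Z_N'\|\le\|G'\|+\|K'Z_N\|$ when $G\in H^1$. The weak limit of $Z_N$ is the required solution.
\end{proof}

\begin{lemma}\label{lem-ell}
Let $A,A'\in L^\infty$, with $\|A-A_0\|_{L^\infty}$ small. Let $Z\in L^2_{\rm loc}$ be a weak solution of $AZ'+\ve^{-1}\cJ Z=G\in L^2_{\rm loc}$. If $\omega(x)$ is Lipschitz, vanishes for $x\ge x_1$, and $\omega Z_2\in L^2$, then
\[
\|\omega Z'\|+\ve^{-1}\|\omega\cJ Z\|\le C\bigl(\|\omega G\|+\|\omega'Z_2\|\bigr).
\]
\end{lemma}

\begin{proof}
After truncating $\omega$ and using Friedrichs' lemma, we may assume that $\omega$ has compact support and that $Z$ is smooth in $x$ with values in the domain of $\cJ$. Since $Z_2$ vanishes at $\psi=0,1$,
\[
\langle\cJ Z,\omega^2RZ'\rangle=\iint\omega^2(Z_2\,\p_\psi Z_1)'=-2\iint\omega\omega'Z_2\,\p_\psi Z_1 .
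\]
Testing the equation with $\omega^2RZ'$ and using \eqref{zones}, we obtain
\[
c\|\omega Z'\|^2\le\|\omega G\|\,\|\omega Z'\|+2\ve^{-1}\|\omega\cJ Z\|\,\|\omega'Z_2\| .
\]
The equation also gives $\ve^{-1}\|\omega\cJ Z\|\le C\|\omega Z'\|+\|\omega G\|$. These two inequalities imply the claim.
\end{proof}

Fix smooth functions $\zeta_-,\zeta_+,\chi$ of $x$ with values in $[0,1]$ as follows:
\begin{itemize}
\item $\zeta_-=1$ for $x\le x_1-2$, and $\zeta_-=0$ for $x\ge x_1-1$;
\item $\zeta_+=0$ for $x\le x_2$, and $\zeta_+=1$ for $x\ge L$;
\item $\chi=1$ for $x\le x_1-1$, and $\chi=0$ for $x\ge x_1$.
\end{itemize}
Let $\theta'=\frac12(\zeta_--\zeta_+)$ and $\theta(0)=0$, so that $e^\theta$ is comparable to $e^{-|x|/2}$. Let $\Lambda_0=\zeta_-\diag\bigl(0,\sup(A_0)_{22}\bigr)$. By \eqref{zones} and $A_0'\ge0$,
\begin{equation}\label{positive}
(k+\tfrac12)A_0'-\theta'A_0+\Lambda_0\ge c\quad\text{on }\R\times(0,1),\qquad k\ge0 .
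\end{equation}
We use the norms
\begin{align*}
\|Z\|_\cD&=\|Z\|_{H^4}+\ve^{-1}\|\cJ Z\|_{H^3},\\
\|V\|_\cX&=\|e^\theta V\|_\cD+\sup_{x\le0}e^{-x}\bigl(\|V'\|_{H^3(I_x)}+\ve^{-1}\|\cJ V\|_{H^3(I_x)}\bigr),\\
\|F\|_\cY&=\|e^\theta F\|_{H^4}+\sup_{x\le0}e^{-x}\|F\|_{H^3(I_x)},\\
[A]&=\sum_{j\le2}\|\p^jA\|_{L^\infty}+\|\p^3A\|+\|\p^4A\| .
\end{align*}
For $\ve\le1$, \eqref{emb} gives $\sum_{j\le2}\|\p^jZ\|_{L^\infty}\le C\|Z\|_\cD$, and
\begin{equation}\label{ptw}
|V|+e^{-x}\bigl(|V'|+|V''|\bigr)\le C\|V\|_\cX\qquad\text{for }x\le L+1 .
\end{equation}

\begin{proposition}\label{prop-lin}
There is $\delta>0$ with the following property. Let $\ve\le\delta$, and let $A$ be symmetric with $[A-A_0]\le\delta$. If $e^\theta F\in L^2$, then
\begin{equation}\label{lin}
AV'+A_0'V+\ve^{-1}\cJ V=F
\end{equation}
has exactly one weak solution with $e^\theta V\in L^2$. It satisfies
\[
\|e^\theta V\|\le C\|e^\theta F\|,\qquad \|V\|_\cX\le C\|F\|_\cY .
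\]
\end{proposition}

\begin{proof}
Put $Z=e^\theta V$ and $K=A_0'-\theta'A+\Lambda_0$. Then \eqref{lin} reads
\begin{equation}\label{damped}
\mathcal LZ:=AZ'+KZ+\ve^{-1}\cJ Z=e^\theta F+\Lambda_0Z .
\end{equation}

\emph{Step 1: inverting $\mathcal L$.} By \eqref{positive}, $K+(k-\frac12)A'\ge c$ for $0\le k\le4$ if $\delta$ is small. So Lemma~\ref{lem-pos} applies to $\mathcal L$. Let $G\in H^4$, and test \eqref{gal} with $(-1)^k\p^{2k}Z_N$. This gives
\[
c\|\p^kZ_N\|\le\|\p^kG\|+C\sum_{j=2}^k\|\p^jA\,\p^{k+1-j}Z_N\|+C\sum_{j=1}^k\|\p^jK\,\p^{k-j}Z_N\| .
\]
The only possibly unbounded coefficients here are $\p^3(A-A_0)$ and $\p^4(A-A_0)$. They multiply derivatives of $Z_N$ of order at most two, which we estimate in $L^\infty$. The two sums are therefore at most $C\|Z_N\|_{H^{k-1}}+C\delta\|Z_N\|_\cD$, and they are absent for $k=0$. In the same way \eqref{gal} gives
\[
\ve^{-1}\|\cJ Z_N\|_{H^3}\le\|G\|_{H^3}+C\|Z_N\|_{H^4}+C\delta\|Z_N\|_\cD .
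\]
By induction on $k$ we get $\|Z_N\|_\cD\le C\|G\|_{H^4}+C\delta\|Z_N\|_\cD$. The left side is finite because $Z_N=P_NZ_N$. Hence $\|\mathcal L^{-1}G\|_\cD\le C\|G\|_{H^4}$.

\emph{Step 2: removing $\Lambda_0$.} Let $Z=\mathcal L^{-1}G$ and $k\le4$. By Step 1 and the same product estimates, $\p^kZ$ is a weak solution of $A(\p^kZ)'+\ve^{-1}\cJ\p^kZ=G_k$ with $\|G_k\|\le C\|G\|_{H^4}$. Also $\|G_0\|\le C\|G\|$. Lemma~\ref{lem-ell} with $\omega=\chi$, together with \eqref{emb}, gives
\[
\|\chi\p^kZ_2\|\le C\ve\|G\|_{H^4},\qquad \|\chi Z_2\|\le C\ve\|G\| .
\]
Now $\Lambda_0$ acts only on $Z_2$, and $\chi=1$ on its support. So $\Lambda_0\mathcal L^{-1}$ has norm $O(\ve)$ on $L^2$ and on $H^4$. Thus \eqref{damped} is uniquely solvable by a Neumann series, with $\|Z\|\le C\|e^\theta F\|$ and $\|Z\|_\cD\le C\|e^\theta F\|_{H^4}$.

\emph{Step 3: decay upstream.} Let $\Theta=\|F\|_\cY$ and $G=F-A_0'V$. We claim that, for $\nu\in\{\frac12,1\}$, the bound $\|G\|_{H^3(I_x)}\le C\Theta e^{\nu x}$ for all $x\le0$ implies
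\begin{equation}\label{decay}
\|V'\|_{H^3(I_x)}+\ve^{-1}\|\cJ V\|_{H^3(I_x)}\le C\Theta e^{\nu x},\qquad x\le0 .
\end{equation}
By Step 2 it suffices to prove this at points $x_0\le x_1-2$. Take $\omega=\chi e^{-2|x-x_0|}$. Then $|\omega'|\le2\omega+Ce^{2x_0}\mathbf 1_{[x_1-1,x_1]}$. The numbers
\[
e_j=\|\omega\p^{j+1}V\|+\ve^{-1}\|\omega\cJ\p^jV\|,\qquad 0\le j\le3,
\]
are finite by Step 2. Apply Lemma~\ref{lem-ell} to $\p^jV$, whose source is
\[
\p^jG-\sum_{i=1}^j\binom ji\p^iA\,\p^{j+1-i}V .
\]
We have $\|\omega\p^jG\|\le C\Theta e^{\nu x_0}$ and, by \eqref{emb}, $\|\omega'\p^jV_2\|\le2\ve e_j+C\Theta e^{2x_0}$. An unbounded coefficient occurs only for $i=j=3$. There we use
\[
\|\omega V'\|_{L^\infty}\le C\bigl(e_0+e_1+e_2+\Theta e^{2x_0}\bigr),
\]
which follows from \eqref{emb}. Altogether $e_j\le C\Theta e^{\nu x_0}+C\sum_{i<j}e_i+C\ve e_j$. This proves \eqref{decay}.

All derivatives of $A_0$ are $O(e^x)$. So by Step 2 the hypothesis of the claim holds with $\nu=\frac12$. Integrating \eqref{decay} shows that $\|V\|_{H^3(I_x)}\le C\Theta$ for $x\le0$. Then the hypothesis holds with $\nu=1$, and \eqref{decay} completes the proof.
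\end{proof}

\section{Existence of shock-free solutions}\label{sec4}

We solve \eqref{sym} for every $m$ near $m_0$, without requiring $d=0$. A solution with $d\neq0$ describes a flow in a nozzle whose upper wall is shifted by $\ve d$. All of these solutions are needed in the uniqueness proof.

\begin{proposition}\label{prop-ex}
There is $\delta_1>0$ such that, for small $\ve$ and $|m-m_0|\le\delta_1$, problem \eqref{sym} has a Lipschitz solution $U^m=(p,w)$ in $\Sigma$ with
\begin{equation}\label{bounds}
|p-p_0^m|\le C\ve^2,\qquad |w|\le C\ve,\qquad -p_x\ge ce^x,\qquad |w_x|\le C\ve e^x .
\end{equation}
As $x\to-\infty$, $U^m$ converges uniformly to a constant $(p_-^m,0)$ with $\pcu<p_-^m<\ps$. The width defect $d(m)$ vanishes for exactly one $m=m_\ve$ in this range, and $|m_\ve-m_0|\le C\ve^2$.
\end{proposition}

\begin{proof}
Let $\kappa(x)$ be a cutoff with $\kappa=1$ for $x\le L$ and $\kappa=0$ for $x\ge L+1$. Set
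\begin{align*}
\mathbf A_m(V)&=m\nabla^2E(U^a+\kappa V),\\
\mathbf F_m(V)&=-R^a-m\bigl(\nabla^2E(U^a+\kappa V)-\nabla^2E(U^a)\bigr)\p_xU^a+\kappa A_0'V .
\end{align*}
If $V$ solves
\begin{equation}\label{nonlin}
\mathbf A_m(V)V'+A_0'V+\ve^{-1}\cJ V=\mathbf F_m(V)\quad\text{on }\R\times(0,1),
\end{equation}
then $U^a+V$ solves \eqref{sym} for $x\le L$.

By Taylor's formula and Lemma~\ref{lem-app},
\[
\mathbf F_m(V)=-R^a+e^x\kappa\,\mathbf G(x,\psi,V,m,\ve)V .
\]
For small $V$, all derivatives of the matrix $\mathbf G$ in $(x,V,m,\ve)$ are bounded. Moreover $\mathbf G=0$ at $(V,m,\ve)=(0,m_0,0)$, because $A_0'=m_0\nabla^3E(p_0,0)\cdot(p_0',0)$. In a derivative of order at most four of $\mathbf A_m(V)$ or $\mathbf F_m(V)$, each product has at most one factor $\p^jV$ with $j\ge3$. The other factors are controlled by \eqref{ptw}. Hence, for small $\|V\|_\cX$,
\begin{align*}
[\mathbf A_m(V)-A_0]&\le C(\ve+\delta_1+\|V\|_\cX),\\
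\|\mathbf F_m(V)\|_\cY&\le C\ve^2+C(\ve+\delta_1+\|V\|_\cX)\|V\|_\cX .
\end{align*}
Let $\mathcal T_mV$ be the solution of \eqref{lin} with $A=\mathbf A_m(V)$ and $F=\mathbf F_m(V)$. For a large constant $C_1$ and small $\delta_1$, $\ve$, Proposition~\ref{prop-lin} shows that $\mathcal T_m$ maps the ball $\{\|V\|_\cX\le C_1\ve^2\}$ into itself. This ball is complete for the norm $\|e^\theta\cdot\|$, by weak compactness.

For $V$, $W$ in the ball, $\mathcal T_mV-\mathcal T_nW$ solves \eqref{lin} with $A=\mathbf A_m(V)$ and source
\[
\mathbf F_m(V)-\mathbf F_n(W)-\bigl(\mathbf A_m(V)-\mathbf A_n(W)\bigr)(\mathcal T_nW)' .
\]
By \eqref{ptw} and the $L^2$ estimate of Proposition~\ref{prop-lin},
\[
\|e^\theta(\mathcal T_mV-\mathcal T_nW)\|\le C(\ve+\delta_1)\|e^\theta(V-W)\|+C\ve^2|m-n| .
\]
So $\mathcal T_m$ has a fixed point $V^m$, and $\|e^\theta(V^m-V^n)\|\le C\ve^2|m-n|$.

Put $U^m=U^a+V^m$. Lemma~\ref{lem-app} and \eqref{ptw} give \eqref{bounds} and $|\p_xU^m|\le Ce^x$. The equation then gives $|\p_\psi U^m|\le C\ve e^x$. Hence $U^m$ is Lipschitz and has a constant limit at $-\infty$, whose second component is zero by the boundary condition. The bounds on $p_-^m$ follow from \eqref{a2}.

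Finally, average \eqref{defect} over $-1<x<0$ and use \eqref{p0m}:
\[
d(m)=\cA(p_*)(m-m_0)-m\int_{-1}^0\!\int_0^1\bigl(E_p(U^m)-E_p(p_0^m,0)\bigr)d\psi\,dx .
\]
Since $E$ is even in $w$, the last term is $O(\ve^2)$ and has Lipschitz constant $O(\ve^2)$ in $m$. Thus $d$ is continuous and strictly increasing, and it has one zero, within $O(\ve^2)$ of $m_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}

For an admissible state and a reference state $\bar U=(\bar p,\bar w)$, put $D=U-\bar U$ and
\begin{align*}
\eta&=u+\bar wv+(p-\bar p)\xi-E(\bar U),\\
\cR_1&=\xi+E_p(\bar U)+\nabla E_p(\bar U)\cdot D,\\
\cR_2&=v-E_w(\bar U)-\nabla E_w(\bar U)\cdot D .
\end{align*}

\begin{lemma}\label{lem-rel}
Consider an entropy solution satisfying \textup{(I)}, and let $\bar U$ be a Lipschitz solution of \eqref{sym} with the same $m$ and with $\bar p$ in a compact subset of $(0,\ps)$. Then, in distributions on $(-\infty,L)$,
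\[
\frac d{dx}\int_0^1\eta\,d\psi=\int_0^1\bigl(-\bar p_x\cR_1+\bar w_x\cR_2\bigr)d\psi .
\]
\end{lemma}

\begin{proof}
Let $g\in C_0^\infty(-\infty,L)$, $\bar\xi=-E_p(\bar U)$ and $\bar v=E_w(\bar U)$. Take $(\phi^1,\phi^2)=(g,g\bar w)$ in \eqref{weak2} and $\phi=g\bar p$ in \eqref{weak1}. The right side of \eqref{weak1} is then $-\iint g(\bar p\bar w)_\psi$. Together with the chain rule for $E(\bar U)$, this gives
\begin{gather*}
\iint\Bigl(\ve m\bigl(g'(u+p\xi+\bar wv)+gv\bar w_x\bigr)+gp\bar w_\psi\Bigr)=0,\\
\iint\Bigl(\ve m\bigl(g'\bar p\xi+g\xi\bar p_x\bigr)-g(w-\bar w)\bar p_\psi+g\bar p\bar w_\psi\Bigr)=0,\\
\iint\ve m\bigl(g'E(\bar U)+g(\bar v\bar w_x-\bar\xi\bar p_x)\bigr)=0 .
\end{gather*}
Subtracting the last two identities from the first, we get
\[
\iint\Bigl(\ve m\,g'\eta+\ve m\,g\bigl((v-\bar v)\bar w_x-(\xi-\bar\xi)\bar p_x\bigr)+g\,D\cdot J\p_\psi\bar U\Bigr)=0 .
\]
By \eqref{sym}, $D\cdot J\p_\psi\bar U=-\ve m\,\p_x\bar U\cdot\nabla^2E(\bar U)D$. This proves the lemma.
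\end{proof}

The next lemma holds for \emph{all} admissible states, however far they are from $\bar U$.

\begin{lemma}\label{lem-sign}
Let $h=\min(|D|^2,|D|)$, and let $\ell$ be as in \eqref{adm}.

\textup{(i)} If $\bar p$ lies in a compact subset of $(0,\ps)$ and $|\bar w|$ is small, then
\[
\cR_1\ge c(h+\ell),\qquad |\cR_2|\le C(h+\ell).
\]

\textup{(ii)} If $\bar p$ lies in a compact subset of $(0,\pcl)$, $|\bar w|$ is small, and $\rho u^2\ge\gamma p$, then $\eta\le0$.

The constants and the required smallness depend only on $\gamma$, the data and the compact set.
\end{lemma}

\begin{proof}
(i) By \eqref{adm} it suffices to treat $\ell=0$, that is, $\xi=-E_p(U)$ and $v=E_w(U)$. At $(\bar p,0)$ the Hessian of $-E_p$ is $\diag(\sigma_{pp},\sigma)\ge c$. So Taylor's formula proves both bounds if $|D|\le r$ and $|\bar w|\le r$, for a small fixed $r$.

Let $|D|\ge r$. The bound for $\cR_2$ holds because $E_w$ is bounded. If $\bar w=0$, Lemma~\ref{lem-state} gives
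\[
\cR_1=\bigl(\sigma(p)-\sigma(\bar p)-\sigma_p(\bar p)(p-\bar p)\bigr)+\sigma(p)\bigl(\sqrt{1+w^2}-1\bigr)\ge ch .
\]
A nonzero $\bar w$ changes $\cR_1$ by $O(|\bar w|(1+|D|))$, which is absorbed when $|\bar w|$ is small.

(ii) Suppose first that $p\ge\bar p$. For $s\le p$, let $\hat q(s)$ and $\hat\tau(s)$ be the speed and specific volume at pressure $s$, computed with the values of $B$ and $S$ of the given state. Put $\hat u(s)=(\hat q(s)^2-v^2)^{1/2}$. Then $\hat u(p)=u$, $\hat u'(p)=-\xi$, and
\[
\hat u''=\frac{\hat\tau^2}{\hat u^3}\Bigl(\frac{\hat u^2}{\gamma s\hat\tau}-1\Bigr)\ge0 .
\]
Indeed, the bracket is nonnegative at $s=p$, and as $s$ decreases, $\hat u$ increases and $s\hat\tau$ decreases. Hence $u+(p-\bar p)\xi\le\hat u(\bar p)$. By the Cauchy--Schwarz inequality and $S\ge S_0$,
\[
\hat u(\bar p)+\bar wv\le\hat q(\bar p)\sqrt{1+\bar w^2}\le E(\bar U).
\]
So $\eta\le0$.

Now let $p<\bar p$. Note that $u+\bar wv=u(1+w\bar w)$. If $1+w\bar w\le0$, then clearly $\eta\le0$. Otherwise, passing to the state \eqref{isen} with the same $U$ does not decrease $u$ and does not increase $\xi$. Therefore
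\[
-\eta\ge\cR_3:=E(\bar U)-E(U)-\nabla E(U)\cdot(\bar U-U).
\]
Since $\nabla^2E(\bar p,0)\ge c$, we have $\cR_3\ge0$ if $|D|\le r$ and $|\bar w|\le r$, for a small fixed $r$. If $\bar w=0$, then
\[
\cR_3\ge\bigl(q(\bar p)-q(p)+\sigma(p)(\bar p-p)\bigr)+q(p)\Bigl(1-\frac1{\sqrt{1+w^2}}\Bigr)\ge c\min(|D|^2,1),
\]
because $q_{pp}=-\sigma_p\ge c$ and $q\ge c$ on $(0,\bar p]$. A nonzero $\bar w$ changes $\cR_3$ by $O(|\bar w|)$, since $E_w$ is bounded. So $\cR_3\ge0$ also for $|D|\ge r$, when $|\bar w|$ is small.
\end{proof}

We turn to the mass flux. For an entropy solution satisfying (I), Lemma~\ref{lem-weak} gives $m\cA(p_-)=a_-$. In particular $m\le a_-/\cA(p_*)$. By \eqref{adm} and the convexity of $\sigma$, we also have
\begin{equation}\label{jensen}
a(x)\ge m\int_0^1\bigl(\sigma(r,\psi)+\sigma_p(r,\psi)(p-r)\bigr)d\psi
\end{equation}
for a.e.\ $x$ and all $r\in(0,\ps)$.

\begin{lemma}\label{lem-flux}
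For each $\delta_1>0$ there is $\ve_1>0$ such that, if $\ve\le\ve_1$, every entropy solution satisfying \textup{(I)} and \textup{(O)} has $|m-m_0|\le\delta_1$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of such solutions with $\ve\to0$, $m\to n\ne m_0$, $p_-\to\pi_-\in[\pcu,\ps]$, and $p\rightharpoonup\pi$ weakly-$*$ in $L^\infty(\Sigma)$. Here we use that admissible states have $p<p_s$ and $|\bu|^2\le2B_0$. By \eqref{weak2}, $p_\psi=-\ve mv_x$. So $\pi$ depends only on $x$, and $0\le\pi\le\ps$. From \eqref{jensen},
\begin{equation}\label{jensen2}
a(x)\ge n\bigl(\cA(r)+\cA'(r)(\pi(x)-r)\bigr),\qquad 0<r<\ps .
\end{equation}
The choice $r=p_*$ gives $n\le m_0$, hence $n<m_0$.

Let $b=f_0'+\psi a'$, and take $(\phi^1,\phi^2)=(g(x),\ve g(x)b)$ in \eqref{weak2}. We find that $T=m\int_0^1(u+p\xi+\ve bv)\,d\psi$ satisfies
\[
T'=a'\int_0^1p\,d\psi+\ve m\int_0^1b_xv\,d\psi=O(e^x).
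\]
By (I), $T(-\infty)=m\cQ(p_-)+a_-p_-$. By (O) and Lemma~\ref{lem-sign}\,(ii) with $\bar U=(r,0)$, we have $T(L)\le m\cQ(r)+a(L)r+C\ve$ for $0<r<\pcl$. In the limit,
\begin{equation}\label{thrust}
n\cQ(\pi_-)+a_-\pi_-+\int_{-\infty}^L\pi a'\,dx\le n\cQ(r)+a(L)r,\qquad 0<r<\pcl .
\end{equation}

If $n=0$, then $\cA(p_-)=a_-/m\to\infty$, so $\pi_-=\ps$. The left side of \eqref{thrust} is then at least $\ps\,a(0)>0$, while the right side tends to $0$ with $r$. This is impossible.

Let $0<n<m_0$. Define
\[
r(x)=\begin{cases}\sup\{s<\ps\colon n\cA(s)\le a(x)\},&x<0,\\ \inf\{s>0\colon n\cA(s)\le a(x)\},&x>0 .\end{cases}
\]
On each side of $0$, this function is continuous, monotone and piecewise smooth, and at each point either $n\cA(r)=a$ or $r=\ps$. By \eqref{jensen2} and $\pi\le\ps$, we have $\pi\le r$ for $x<0$ and $\pi\ge r$ for $x>0$. Hence $\pi a'\ge ra'$. From $m\cA(p_-)=a_-$ and the strict monotonicity of $\cA$ on $[p_*,\ps)$ we get $r(-\infty)=\pi_-$. Also $r(L)<p_0(L)<\pcl$, because $n<m_0$.

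The function $H=n\cQ(r)+ar$ satisfies $H'=ra'$ for $x\ne0$. So \eqref{thrust} with $r=r(L)$ gives $H(0-)\le H(0+)$. On the other hand, $n\cA(p_*)<a(0)$ implies $r(0+)<p_*<r(0-)$ and
\[
H(0-)-H(0+)=\int_{r(0+)}^{r(0-)}\bigl(a(0)-n\cA(s)\bigr)ds>0 .
\]
This contradiction proves the lemma.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm1}]
By Proposition~\ref{prop-ex} and Lemma~\ref{lem-conv}, $U^{m_\ve}$ defines an entropy solution satisfying (I) and the estimates in (ii). It satisfies (O) because $p_0(L)<\pcl$ and $w=O(\ve)$.

Consider any entropy solution satisfying (I) and (O). By Lemma~\ref{lem-flux}, its flux satisfies $|m-m_0|\le\delta_1$. So we may take $\bar U=U^m$ from Proposition~\ref{prop-ex}. Put $\mathcal E(x)=\int_0^1\eta\,d\psi$. Lemma~\ref{lem-rel}, Lemma~\ref{lem-sign}\,(i) and \eqref{bounds} give, for small $\ve$,
\begin{equation}\label{mono}
\mathcal E'(x)\ge ce^x\int_0^1(h+\ell)\,d\psi\ge0 .
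\end{equation}
By (I),
\[
\mathcal E(-\infty)=\cQ(p_-)-\cQ(p_-^m)+\cA(p_-)(p_--p_-^m)\ge0,
\]
since $\cQ$ is concave on $[p_*,\ps)$. Near $x=L$ the pressure $\bar p$ lies in a fixed compact subset of $(0,\pcl)$, provided $\delta_1$ and $\ve$ are small. There $\mathcal E\le0$, by (O) and Lemma~\ref{lem-sign}\,(ii).

Thus $\mathcal E\equiv0$, and \eqref{mono} gives $h=\ell=0$ a.e. In other words, $U=U^m$ and $S=S_0$. Lemma~\ref{lem-weak} now gives $d(m)=0$, so $m=m_\ve$. The two solutions have the same state and the same function $y(x,\psi)$, so they coincide. This proves (i) and (ii).

For (iii), let $\Phi(\psi)=\int_0^\psi\sigma_p(p_*,\psi')\,d\psi'$. It vanishes at $\psi=1$ because $\cA'(p_*)=0$. Choose a smooth $g\ge0$ supported in $|x|\le\ve^{1/3}$, with $\int g=1$ and $\int|g'|\le C\ve^{-1/3}$. Taking $(\phi^1,\phi^2)=(0,g\Phi)$ in \eqref{weak2} gives
\[
\iint g\,\sigma_p(p_*,\psi)\,p=-\ve m\iint g'\Phi v=O(\ve^{2/3}).
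\]
Multiply \eqref{jensen} with $r=p_*$ by $g$ and integrate. Since $a'(0)=0$, we obtain $m\cA(p_*)\le a(0)+C\ve^{2/3}$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec6}

Let $m=m_\ve$, let $V=V^m$ be the solution of \eqref{nonlin}, and put $A=\mathbf A_m(V)$. We first prove regularity along the streamlines. No further smallness of $\ve$ is needed as the order of differentiation grows.

\begin{proposition}\label{prop-reg}
For small $\ve$, one has $\p_x^kV\in L^\infty_{\rm loc}(\R\times[0,1])$ for all $k$.
\end{proposition}

\begin{proof}
By \eqref{emb} it suffices to prove the following for every $s\ge4$:
\begin{itemize}
\item[$(\mathrm H_s)$] $V\in H^s_{\rm loc}$, $\cJ V\in H^{s-1}_{\rm loc}$, and $e^{-\lambda x}\p^sV\in L^2(\{x>0\})$ for some $\lambda$.
\end{itemize}
We know $(\mathrm H_4)$. Assume $(\mathrm H_s)$, and let $Y=\p^sV$. Differentiating \eqref{nonlin} $s$ times gives, in the weak sense,
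\begin{equation}\label{diff}
AY'+(sA'+K_0)Y+\ve^{-1}\cJ Y=G,
\end{equation}
where
\[
K_0Y=A_0'Y+(\p_V\mathbf A_m\cdot Y)V'-\p_V\mathbf F_m\cdot Y .
\]
The matrix $K_0$ is independent of $s$, and $K_0,K_0'\in L^\infty$ by \eqref{ptw}. Both $K_0$ and $A'$ equal $A_0'+O(\ve)$.

The source $G$ vanishes for $x\ge L+1$. It is a sum of products of derivatives of $V$, each of order at most $s-1$ and of total order at most $s+1$, with coefficients smooth in $(x,V)$. So in $G'$ each order is at most $s$, and the total order is at most $s+2$. Derivatives of order at most $s-2$ are locally bounded, by \eqref{emb}. Two factors of higher order occur together only when $s=4$ and both have order three. In that case both lie in $L^4_{\rm loc}$, since their derivatives in $x$ and $\psi$ lie in $L^2_{\rm loc}$. Hence $G\in H^1_{\rm loc}$.

Lemma~\ref{lem-ell}, applied to \eqref{diff}, gives $Y\in H^1_{\rm loc}(\{x<x_1\})$. For a large number $\lambda$, let
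\[
\vartheta'=-\lambda\zeta_+,\qquad Z=(1-\zeta_-)e^\vartheta Y\in L^2,\qquad
K=sA'+K_0+\lambda\zeta_+A+\lambda\zeta_-(x+1)I .
\]
The last term of $K$ vanishes on the support of $Z$. Therefore
\[
AZ'+KZ+\ve^{-1}\cJ Z=e^\vartheta\bigl((1-\zeta_-)G-\zeta_-'AY\bigr)\in H^1 .
\]
We check the positivity hypothesis of Lemma~\ref{lem-pos}. On $[x_1-3,L]$, \eqref{zones} gives $A'\ge0$, $K_0+K_0^T\ge c$ and $\zeta_+A\ge0$. So the hypothesis holds there for every $s$. Outside this interval it holds once $\lambda$ is large, depending on $s$, because $A\ge c$ for $x\ge L$. Lemma~\ref{lem-pos} now gives $Z\in H^1$. Thus $Y\in H^1_{\rm loc}$ with the required growth bound, and $\cJ Y\in L^2_{\rm loc}$ by \eqref{diff}. This is $(\mathrm H_{s+1})$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{thm2}]
(i) The Lipschitz continuity of $U$ and the identity $S=S_0(\psi)$ are part of the construction. By Proposition~\ref{prop-reg} and Lemma~\ref{lem-app}, all $\p_x^kU$ are locally bounded. By \eqref{isen}, so are all $\p_x^k(\rho,u,v,p)$. The streamlines are smooth because $y_x=w$.

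(ii) Suppose that the data are smooth on a closed interval $I\subset[0,1]$, with one-sided derivatives at its ends. Then $E$ is smooth in $(U,\psi)$ for $\psi\in I$. From
\[
\p_\psi U=-\ve mJ\,\p_x\nabla E(U,\psi)
\]
and induction on $i$, all $\p_\psi^i\p_x^kU$ are locally bounded on $(-\infty,L]\times I$. Hence $y(x,\psi)$ is smooth there, with $y_\psi>0$. So the flow is smooth in the corresponding closed stream tube.

Conversely, suppose that the flow is smooth near a point. Then $\psi$ is smooth near that point, with $\psi_y>0$. The total enthalpy and the total pressure are smooth functions of $(\rho,u,v,p)$, and they equal $B_0(\psi)$ and $p_s(\psi)$. So the data are smooth near the corresponding value of $\psi$.

(iii) By \eqref{bounds}, $\p_xq(p,\psi)=-\sigma p_x>0$. Along each streamline the pressure decreases strictly from $p_->\pcu$ to a value below $\pcl$. It therefore equals $p_c(\psi)$ exactly once. The location follows from $|p-p_0|\le C\ve^2$, since $p_0'\le-c$ on the compact set $p_0^{-1}([\pcl,\pcu])$ and near it.
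\end{proof}

\end{document}
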